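\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\at}{\operatorname{At}}

\begin{document}

\title[Elliptic Calabi--Yau manifolds in arbitrary characteristic]
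{Deformations of elliptic Calabi--Yau manifolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note studies how elliptic fibrations on Calabi--Yau manifolds behave in
families of positive or mixed characteristic.

Over $\mathbb C$, Koll\'ar proved that if an elliptic Calabi--Yau manifold $X$
satisfies $H^2(X,\cO_X)=0$, then its small deformations are elliptic too
\cite[Thm.3]{Kol15}. Threefolds were treated earlier in \cite{Wil94, Wil98}.
The theorem was extended to fibers of any dimension in \cite{BDF}, and the
recent preprint \cite{Ope26} on generalized abundance gives a numerical
explanation for it. All these works are in characteristic 0. The deformation
results for elliptic fibrations that I know in characteristic $p$ concern
surfaces \cite{KU85, Par10}.

\begin{ques}\label{q1}
Does Koll\'ar's theorem hold in every characteristic?
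\end{ques}

\begin{ques}\label{q2}
If so, does the given fibration $g:X\to B$ extend to every small deformation,
as it does over $\mathbb C$?
\end{ques}

The answer to Question \ref{q2} is negative in every odd characteristic, even
if $g$ is smooth and has a section (\ref{example}). The elliptic curves on the
nearby varieties may specialize to {\it multiples} of the fibers of $g$. Thus
Question \ref{q1} cannot be settled by showing that the obstructions to
deforming $g$ vanish.

To state our answer, call a variety {\it almost elliptic} if a dense open
subset of it has a smooth, proper morphism whose fibers are curves of genus 1.
Call a fiber of $g$ {\it fat} if none of its irreducible components is a curve.
There are no fat fibers if $g$ is flat or if it has a section (\ref{defs}).

\begin{thm}\label{main}
Let $\bX\to S$ be a smooth, proper morphism to a Noetherian scheme. Assume that
the geometric fiber $X$ over $0\in S$ is a Calabi--Yau manifold with
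$H^2(X,\cO_X)=0$, and that $g:X\to B$ is an elliptic fiber space.

Then, for every $s$ in an open neighborhood of $0$, the geometric fiber $X_s$
is an almost elliptic Calabi--Yau manifold. It is elliptic in each of the
following cases.
\begin{enumerate}
\item $g$ has no fat fibers; for instance, $g$ is flat or has a section.
\item $\dim X=3$ and $\operatorname{char}k(s)>3$.
\item $\operatorname{char}k(s)=0$.
\end{enumerate}
\end{thm}

The first assertion and case (1) hold in all characteristics, including 2 and
3, with no assumption of liftability, ordinarity or tameness. Case (3) contains
Koll\'ar's theorem. It also follows from \cite{Ope26}, which we do not use.

The theorem falls short of a full answer to Question \ref{q1} in one respect.
Outside cases (1--3) we construct the elliptic fibration, but we do not prove
that it is everywhere defined; see Section 8.

Let $n=\dim X$ and let $L$ be the pull-back of an ample line bundle on $B$.
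As in \cite{Kol15}, there are two cases, according to the coefficient of
$m^{n-2}$ in $\chi(X,L^m)$.
\begin{itemize}
\item (Main case) If it is positive, then enough sections of $L^m$ lift to
reduce the problem to a surface over a possibly imperfect field.
\item (Isotrivial case) Otherwise an elliptic curve $E$ acts on an \'etale
cover of an open subset of $X$. The action need not deform, but it lifts to
order $N$ after composing it with multiplication by $p^N$. The lifted orbits
are thickenings of the fibers of $g$. The key point is that their thickness is
bounded independently of $N$, so they converge to algebraic curves.
\end{itemize}

Section 3 adapts the method of \cite{Ogu93, Wil94} and
\cite[Secs.2--4]{Kol15}. Section 4 uses ideas of \cite{Mat63} on actions of
Abelian varieties. The main new argument is in Section 5; its use of
multiplication by $p$ is modeled on Drinfeld's rigidity lemma \cite{Kat81}.
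The descent lemma in Section 6 is of a standard type, cf.\ \cite{Kaw85b, CT20}.
The example in Section 7 combines constructions of \cite{Igu55, MB81}.
A related failure of base change for Iitaka fibrations appears in \cite{Bri20}.

\section{Elliptic fiber spaces and specialization}

\begin{defn}\label{defs}
Varieties are over algebraically closed fields unless we say otherwise.
A {\it Calabi--Yau manifold} is a smooth, projective variety with $K_X\equiv0$.
An {\it elliptic fiber space} is a morphism $g:X\to B$ of normal, projective
varieties with $g_*\cO_X=\cO_B$ whose generic fiber is a smooth curve of
genus 1. We then call $X$ {\it elliptic}. We always assume $n=\dim X\geq2$.

If $g$ has a section $\sigma$, then $T_{\sigma(b)}X\to T_bB$ is onto. For $X$
smooth this forces $g^{-1}(b)$ to have dimension 1 at $\sigma(b)$, so no fiber
is fat.

A subvariety $W$ is {\it $L$-trivial} if $L|_W$ is numerically trivial.
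\end{defn}

\begin{say}[Specialization]\label{spec}
Let $R$ be a complete discrete valuation ring with uniformizer $t$ and
algebraically closed residue field $k$. Finite extensions of $R$ are again of
this type. Let $\bX$ be smooth and projective over $R$, with connected closed
fiber $X$ and geometric generic fiber $Y$.

A subvariety $W\subset Y$ specializes to an effective cycle on $X$ with the
same dimension and intersection numbers. Its support is connected and contains
the specialization of every point of $W$. A rational curve specializes to a sum
of rational curves. In particular, a line bundle on $\bX$ that is nef on $X$ is
nef on $Y$. Numerical triviality passes in both directions, since $N\equiv0$
iff $(N\cdot H^{n-1})=(N^2\cdot H^{n-2})=0$ for an ample $H$.

The $R$-points of $\bX$ with a given reduction form a polydisc $(tR)^n$, in
which every proper subvariety of $Y$ is nowhere dense. By Baire's theorem, we
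can choose such an $R$-point outside any given countable union of proper
subvarieties of $Y$.
\end{say}

\begin{say}[The surface $\Sigma$]\label{sigma}
Let $g:X\to B$ be an elliptic fiber space with $X$ smooth, and let $A$ be very
ample on $B$. Let $k'$ be the function field of $|A|^{n-2}$ and
$C\subset B_{k'}$ the intersection of the $n-2$ generic members of $|A|$. It is
a smooth, geometrically connected curve. Set $\Sigma:=X\times_BC$.

The incidence variety in $B\times|A|^{n-2}$ is a fiber product of projective
space bundles over $B$, and $C$ is a localization of it. Thus $\Sigma$ is a
regular, integral surface over $k'$, though it need not be smooth. Note also
that every codimension 1 point of $B$ is in the image of $C$.

The fibers of $\Sigma\to C$ have Euler characteristic 0, so
$\chi(\Sigma,g^*A^m)=\chi(\cO_\Sigma)$ for every $m$. By the Koszul resolution,
this is the $(n-2)$-nd difference of the polynomial $\chi(X,g^*A^m)$. Hence
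$$
\chi(X,g^*A^m)=\frac{\chi(\cO_\Sigma)}{(n-2)!}\,m^{n-2}+O(m^{n-3}).
\eqno{(\ref{sigma}.1)}
$$
\end{say}

\section{Families over a discrete valuation ring}

Our main technical result needs only that $K_X$ is nef and that one line bundle
lifts. We give its proof here, using the propositions of Sections 3--6.

\begin{thm}\label{dvr}
Notation as in (\ref{spec}), with $\operatorname{char}k=p>0$. Assume that $K_X$
is nef. Let $g:X\to B$ be an elliptic fiber space and $\bL$ a line bundle on
$\bX$ such that $\bL|_X\cong g^*A$ with $A$ ample. Set $L:=\bL|_Y$.
\begin{enumerate}
\item There are a dense open $Y^0\subset Y$ and a smooth, proper morphism
$\phi:Y^0\to Z^0$ whose fibers are $L$-trivial curves of genus 1.
\item There is a $\q$-divisor $L'\equiv L$ that is $\q$-linearly trivial on the
generic fiber of $\phi$. Every such $L'$ has $\kappa(L')=n-1$.
\item The stable base locus of such an $L'$ specializes into the union of the
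fat fibers of $g$.
\item Assume that $g$ has no fat fibers. After a finite extension of $R$, there
are a flat, projective $R$-scheme $\bB$ and a morphism $\bX\to\bB$ whose
geometric generic fiber is an elliptic fiber space, and whose closed fiber is
$g$ followed by a finite, universal homeomorphism $B\to\bB_k$.
\end{enumerate}
\end{thm}

Powers of $\omega_X$ always lift, and $K_Y$ is trivial on the generic fiber of
$\phi$. This gives the following, with no cohomological assumption.

\begin{cor}
Notation as in (\ref{spec}), with $\operatorname{char}k>0$. If $K_X$ is
semi-ample and defines an elliptic fiber space, then
$\kappa(Y)=\kappa(X)=n-1$. \qed
\end{cor}

\begin{say}[Proof of (\ref{dvr})]\label{dvr.pf}
We may assume that $A$ is very ample. Let $\phi:Y^0\to Z^0$ be the nef
reduction of $L$ (\ref{known}.1). After Stein factorization and shrinking, its
fibers are irreducible and $\phi_*\cO_{Y^0}=\cO_{Z^0}$.

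Use (\ref{spec}) to choose an $R$-point $y$ that is very general in $Y$ and
reduces to a point on a general fiber $F$ of $g$. There is an $L$-trivial curve
through $y$, by (\ref{positive}) if $\chi(\cO_\Sigma)>0$ and by (\ref{orbits})
otherwise. Thus the reduced fiber $W$ of $\phi$ through $y$ has positive
dimension, and it is $L$-trivial.

Since $\bL$ is nef, $g$ contracts every component of the specialization of $W$
to a point. That specialization is connected and meets $F$, so it is a multiple
of $F$. Therefore $W$ is a curve, it is not rational and $(K_Y\cdot W)=0$.
By (\ref{known}.2) the generic fiber of $\phi$ is smooth of genus 1. Shrinking
$Z^0$ gives (1). Parts (2) and (3) are proved in (\ref{base.locus}).

Suppose that $L'$ is semi-ample. The fiber space it defines has an
$(n-1)$-dimensional base and contracts the fibers of $\phi$. It thus has the
same generic fiber as $\phi$, so it is elliptic.

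Now assume that there are no fat fibers. Then $L'$ is semi-ample by (3). After
extending $R$, a multiple of $L'$ extends to a line bundle $\bL'$ on $\bX$.
The restriction $\bL'|_X$ is numerically a multiple of $g^*A$. Some power of it
has a section by semicontinuity, so it is torsion on the generic fiber of $g$.
Applying (\ref{base.locus}) to the constant family over $k[[t]]$ shows that
$\bL'|_X$ is semi-ample. By (\ref{known}.4), $\bL'$ is semi-ample.

Let $\bX\to\bB$ be the corresponding fiber space. On $X$ it contracts the same
curves as $g$. The induced map $B\to\bB_k$ is therefore finite and surjective
with geometrically connected fibers. This proves (4). \qed
\end{say}

\begin{say}[Proof of Theorem \ref{main}]
The hypotheses and conclusions concern geometric fibers. They are unchanged by
extensions of algebraically closed fields, and they spread out from a point to
a dense open subset of its closure. We may thus assume that $S$ is of finite
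type over $\mathbb Z$. Replacing $0$ by a general closed point of its closure,
we may also assume that $k(0)$ has positive characteristic.

Call $s\in S$ good if all the conclusions hold for $X_s$. Let $s\neq0$ be a
point that specializes to $0$. Choose $R$ as in (\ref{spec}) and a morphism
$\spec R\to S$ with image $\{s,0\}$. Since $H^2(X,\cO_X)=0$, every line bundle
on $X$ lifts to $\bX_R$ by Grothendieck's existence theorem. Hence $\bX_R$ is
projective, $K_Y\equiv0$ and (\ref{dvr}) applies. So $Y$ is almost elliptic.
The divisor $L'$ is semi-ample by (\ref{dvr}.3) in case (1) and by
(\ref{known}.5) in cases (2--3). Thus $s$ is good.

If a point is good, then so is a dense open subset of its closure. Hence no
generic point of the closure of the set of bad points is good. None of them can
specialize to $0$, so this closure does not contain $0$. \qed
\end{say}

\begin{say}[Results that we quote]\label{known}
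\
\begin{enumerate}
\item Let $L$ be nef on a normal, projective variety $Y$ over an uncountable
field. There is a proper morphism $\phi:Y^0\to Z^0$ from a dense open subset
whose very general fibers are $L$-trivial, such that every $L$-trivial curve
through a very general point lies in a fiber
\cite{BCE}, \cite[Thm.2.9]{CTX15}.
\item Let $T$ be a regular, projective curve over a field $K=H^0(T,\cO_T)$ with
$\deg K_T=0$. If $T$ is not smooth, then $(T_{\bar K})_{\rm red}$ is rational.
Indeed, the canonical class of its normalization is the pull-back of $K_T$
minus a nonzero effective divisor \cite{Tan18a}.
\item Let $(T,\Delta)$ be a projective, klt surface over any field with
$K_T+\Delta$ pseudo-effective. There is a birational morphism $\pi:T\to T'$
such that $P:=\pi^*\pi_*(K_T+\Delta)$ is semi-ample and $K_T+\Delta-P$ is
effective and $\pi$-exceptional \cite{Tan18b, Tan20}.
\item For $R$ as in (\ref{dvr}), a line bundle on a projective $R$-scheme is
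semi-ample if it is semi-ample on both fibers \cite{CT20, Wit24}.
\item Let $Y$ be a Calabi--Yau manifold and $L'$ a nef $\q$-divisor with
$\kappa(L')=\dim Y-1$. Then $K_Y\simq0$ and $L'$ is semi-ample if the
characteristic is 0 \cite{Kaw85a, Kaw85b, Fuj11}. The same holds if $\dim Y=3$
and the characteristic is $>3$: apply the nonvanishing theorem of \cite{Xu22}
to $K_Y$, and its abundance theorem for $\kappa\geq1$ to $K_Y+\epsilon L'$.
\item Let $L'$ be a nef $\q$-line bundle on a projective scheme over a field.
If $(L'^{\,\dim W}\cdot W)>0$ for every subvariety $W$ through a point $y$,
then $y$ is not a stable base point of $L'$ \cite{CMM14, Bir17}.
\end{enumerate}
\end{say}

\section{The main case}

\begin{prop}\label{positive}
In the setting of (\ref{dvr}), assume that $\chi(\cO_\Sigma)>0$. Then there is
an $L$-trivial curve through a general point of $Y$.
\end{prop}

Proof. Set $M_m:=H^1(\bX,\bL^m)$. The cohomology sequence of multiplication by
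$t$ gives
$$
h^0(X,g^*A^m)-h^0(Y,L^m)=\dim\ker(t|M_m)\leq\dim M_m/tM_m\leq h^1(X,g^*A^m).
$$
For $i\geq2$ the support of $R^ig_*\cO_X$ has dimension $\leq n-3$, so
$h^i(X,g^*A^m)=O(m^{n-3})$. Now (\ref{sigma}.1) shows that $\kappa(L)\geq n-2$.
By (\ref{spec}), $L$ and $K_Y$ are nef, $(L^n)=(L^{n-1}\cdot K_Y)=0$ and
$L^{n-1}\not\equiv0$. In particular, $\kappa(L)<n$.

For sufficiently divisible $m$, resolve the base locus of $|mL|$ by a
birational morphism $\mu:Y'\to Y$ with $Y'$ normal. Stein factorization gives
$$
f:Y'\to Z,\qquad \dim Z=\kappa(L),\qquad \mu^*(mL)\sim f^*M+D',
$$
where $M$ is ample and $D'$ is effective. The generic fiber $T$ of $f$ is a
curve or a surface over the function field $K$ of $Z$. After further blow-ups
we may assume that $T$ is regular. Write $K_{Y'}=\mu^*K_Y+N'$ with $N'$
effective and exceptional. Set $D:=D'|_T$ and $N:=N'|_T$. Note that $D$ is nef.

We claim that
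$$
H^0\bigl(T,\cO_T(aD+aN)\bigr)=K\quad\mbox{for every $a\geq0$.}
\eqno{(\ref{positive}.1)}
$$
Indeed, let $u$ be a rational function in this space. For $b\gg1$ and a
suitable $M'\in|bM|$, the poles of $u$ on $Y$ are bounded by
$\mu_*(f^*M'+bD')\in|bmL|$. So $u$ is a quotient of two sections of a multiple
of $L$. Such quotients generate a field of transcendence degree $\kappa(L)$.
Thus $u$ is algebraic over $K$, hence $u\in K$.

If $T$ is a curve, then (\ref{positive}.1) gives $D=0$. The general fibers of
$f$ then map to the required curves.

Assume next that $T$ is a surface. If $D=0$, then $bf^*M-\mu^*L$ is
$\q$-effective for $b\gg1$. Both divisors are nef and $(f^*M)^{n-1}=0$, so
$L^{n-1}\equiv0$, which is false. Hence $D\neq0$. By (\ref{positive}.1) no
$aD+N$ is big, so $(D^2)=(D\cdot N)=0$. Furthermore,
$$
0\leq\bigl(\mu^*K_Y\cdot\mu^*L\cdot(f^*M)^{n-2}\bigr)\leq
m^{n-2}(K_Y\cdot L^{n-1})=0.
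$$
Thus $K_T=\mu^*K_Y|_T+N$ is pseudo-effective and $(K_T\cdot D)=0$. Now
(\ref{surface}) contradicts (\ref{positive}.1). \qed

\begin{lem}\label{surface}
Let $T$ be a regular, projective surface over a field with $K_T$
pseudo-effective. Let $D\neq0$ be effective and nef with
$(D^2)=(K_T\cdot D)=0$. Then $\kappa(D)=1$.
\end{lem}

Proof. Apply (\ref{known}.3) with $\Delta=\epsilon D$, and let $H$ be ample on
$T'$. Since $(D^2)=0$, $D$ is not $\pi$-exceptional. Hence
$(P\cdot\pi^*H)=\bigl((K_T+\epsilon D)\cdot\pi^*H\bigr)>0$. On the other hand,
$0\leq(P\cdot D)\leq\bigl((K_T+\epsilon D)\cdot D\bigr)=0$. By the Hodge index
theorem $(P^2)=0$. So $P$ defines a fibration over a curve, and $D$ is
vertical. By Zariski's lemma, a multiple of $D$ is a sum of fibers. \qed

\section{Generically isotrivial fiber spaces}

Here we work over $k$. Since $g$ may have wild fibers and exceptional divisors,
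we describe only an open subset of $X$.

\begin{prop}\label{structure}
Notation as in (\ref{sigma}). Assume that $K_X$ is nef and
$\chi(\cO_\Sigma)\leq0$. Then there are an open $B^0\subset B$ whose complement
has codimension $\geq2$, a connected, finite, \'etale cover $V\to B^0$ and an
elliptic curve $E$, such that $U:=X\times_BV$ has the following properties.
\begin{enumerate}
\item $E$ acts on $U$ over $V$, every orbit is a curve and the general fibers
are $E$-torsors.
\item $U$ is open in a normal, projective variety $\bar U\to B$, and its
complement has codimension $\geq2$.
\item Let $\bar L$ be the pull-back of $A$ to $\bar U$. The group scheme
$G\subset\aut(\bar U)$ stabilizing $[\bar L]\in\pic(\bar U)$ has dimension
$\leq1$.
\end{enumerate}
\end{prop}

Proof. By (\ref{good.red}), the Jacobian of the generic fiber extends to an
elliptic curve over a smooth open set $B^0$ whose complement has codimension
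$\geq2$. We may assume that all fibers of $g$ over $B^0$ are curves. Fix a
prime $\ell\neq2,p$ and let $V$ be a component of the scheme of level $\ell$
structures. Let $\bar V$ be the normalization of $B$ in $k(V)$. Then
$H^0(V,\cO_V)=H^0(\bar V,\cO_{\bar V})=k$. The fine moduli space of level
$\ell$ is affine, so $V$ maps to a point of it. Thus the generic fiber of
$U\to V$ is a torsor under a constant elliptic curve $E$.

We check that the action $E\times U\dashrightarrow U$ is defined over the local
ring $\cO$ of any codimension 1 point of $V$. The model $U_\cO$ is regular and
its canonical class is numerically trivial on the fibers. It is thus minimal,
so every automorphism of its generic fiber extends \cite[Sec.9.3]{Liu02}. In
particular, $E(k)$ acts on $U_\cO$.

The same holds after base change to the local ring of $E_\cO$ at the generic
point of its closed fiber. So the action is defined on $W\times_\cO U_\cO$,
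where $W\subset E_\cO$ is the complement of finitely many closed points. The
$E(k)$-translates of $W$ cover $E_\cO$, so the action is defined everywhere
over $\cO$. After removing a subset of codimension $\geq2$ from $B^0$, we get
an action on $U$.

Pull back an ample line bundle from $X$ by the orbit maps $E\to U$. This gives
a morphism $\rho:U\to\pic^d(E)$, and a general orbit shows that $d>0$. It is
equivariant, and $E$ acts transitively on $\pic^d(E)$. Hence every orbit is a
curve that dominates $\pic^d(E)$. Every component of a fiber of $U\to V$ is an
orbit, so $U\to V\times\pic^d(E)$ is finite and surjective. Let $\bar U$ be the
normalization of $\bar V\times\pic^d(E)$ in $k(U)$. This proves (1--2).

Since $K_X$ is nef, $X$ is not separably uniruled, and so $\bar U$ is not
ruled. Thus neither ${\mathbb G}_a$ nor ${\mathbb G}_m$ acts nontrivially on
$\bar U$, and $G^0_{\rm red}$ is an Abelian variety \cite{Mat63}. It acts
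trivially on the projective spaces $|\bar L^m|$, so its orbits lie in the
fibers of $\bar U\to\bar V$. A faithful action of an Abelian variety has finite
stabilizers, which proves (3). \qed

\begin{lem}\label{good.red}
Under the assumptions of (\ref{structure}), the Jacobian $J$ of the generic
fiber of $g$ has good reduction at every codimension 1 point of $B$.
\end{lem}

Proof. By adjunction $K_\Sigma$ is nef, so it has degree 0 on every vertical
curve. A vertical, effective divisor $D$ therefore has
$\chi(\cO_D)=-\frac12(D^2)\geq0$. It follows that $\chi(\cO_\Gamma)\geq0$ for
every vertical closed subscheme $\Gamma\subset\Sigma$.

The same inequality holds on $\bar\Sigma:=\Sigma_{\bar k'}$. Indeed, a vertical
subscheme of $\bar\Sigma$ is defined over a finite extension of $k'$. Its
structure sheaf then pushes forward to a quotient of some
$\cO_\Sigma^{\oplus r}$, which is a successive extension of structure sheaves
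of vertical subschemes of $\Sigma$.

The surface $\bar\Sigma$ is integral and Gorenstein, with vertical singular
locus. Let $\nu:\Sigma^\nu\to\bar\Sigma$ be its normalization and
$\Gamma\subset\bar\Sigma$ the conductor. From duality and the sequence
$$
0\to\nu_*\omega_{\Sigma^\nu}\to\omega_{\bar\Sigma}\to
\omega_{\bar\Sigma}|_\Gamma\to0
$$
we get $\chi(\cO_{\bar\Sigma})-\chi(\cO_{\Sigma^\nu})=\chi(\cO_\Gamma)\geq0$.
Resolving a normal surface does not increase $\chi(\cO)$. Hence the smooth,
relatively minimal model $\Sigma^m\to C_{\bar k'}$ has
$\chi(\cO_{\Sigma^m})\leq0$.

By Noether's formula, $12\chi(\cO_{\Sigma^m})$ is the Euler number of
$\Sigma^m$. This is the sum of the Euler numbers of the singular fibers and of
nonnegative wild terms \cite[Chap.V]{CD89}. So every fiber is a multiple of a
smooth elliptic curve. The Jacobian has the same fiber types, apart from the
multiplicities \cite[Thm.6.6]{LLR04}. Thus $J$ has good reduction everywhere on
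$C_{\bar k'}$.

For $\ell\neq p$, the covers $J[\ell^a]$ are then unramified over
$C_{\bar k'}$. Separable base change commutes with normalization, and purely
inseparable base change does not affect \'etale covers. So they are unramified
over $C$. By (\ref{sigma}) they are unramified at every codimension 1 point of
$B$. The N\'eron--Ogg--Shafarevich criterion \cite[Sec.7.4]{BLR90} completes
the proof. \qed

\section{Deforming orbits}

\begin{prop}\label{orbits}
In the setting of (\ref{dvr}), assume that $\chi(\cO_\Sigma)\leq0$, and let
$B^0$ be as in (\ref{structure}). Then every $R$-point $y$ of $\bX$ whose
reduction is in $g^{-1}(B^0)$ lies on an $L$-trivial curve in $Y$.
\end{prop}

Set $R_N:=R/(t^{N+1})$. The \'etale morphism $U\to X$ lifts uniquely to a
compatible system of \'etale morphisms $U_N\to\bX_{R_N}$. Let $L_N$ be the
pull-back of $\bL$ to $U_N$. Since $L_0$ comes from $V$, (\ref{structure})
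gives an action $\alpha_0$ of $E$ on the pair $(U,L_0)$. Choose any elliptic
curve $\bE$ over $R$ that lifts $E$, and set $E_N:=\bE_{R_N}$.

The infinitesimal automorphisms of $(U,L_0)$ form a locally free sheaf $\at$,
an extension of $T_U$ by $\cO_U$. By (\ref{structure}.2), $H^0(U,\cO_U)=k$ and
$H^0(U,T_U)$ is finite dimensional.

\begin{lem}\label{lift}
There are actions $\alpha_N$ of $E_N$ on $(U_N,L_N)$ such that $\alpha_{N+1}$
reduces modulo $t^{N+1}$ to $\alpha_N\circ[p]$.
\end{lem}

Proof. View $\alpha_N$ as a family of automorphisms parametrized by $E_N$.
Locally on $E\times U$ it lifts to a family parametrized by $E_{N+1}$, by
smoothness. The local lifts form a torsor under $\cO_E\boxtimes\at$. The
obstruction to a global lift lies in
$$
H^1(E\times U,\cO_E\boxtimes\at)=
\bigl(H^1(E,\cO_E)\otimes H^0(U,\at)\bigr)\oplus H^1(U,\at),
$$
and it is compatible with pull-back in the parameter. Restriction to the zero
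section shows that its second component vanishes, because the identity lifts.
The first component is killed by $[p]^*$. Thus $\alpha_N\circ[p]$ lifts.

Its lifts form a torsor under $H^0(E\times U,\cO_E\boxtimes\at)=H^0(U,\at)$, so
exactly one of them is the identity at the zero section. Call it
$\alpha_{N+1}$. The same uniqueness, for families parametrized by
$E_{N+1}\times E_{N+1}$, shows that
$\alpha_{N+1}(e+e')=\alpha_{N+1}(e)\alpha_{N+1}(e')$. \qed

\begin{say}[Formal automorphisms]\label{formal}
Lift $y$ to a compatible system of points $x_1\in\varprojlim U_N(R_N)$. Choose
further such points $x_2,\dots,x_r$ so that no nonzero vector field on $U$
vanishes at all the reductions $\bar x_i$, and so that $\bar x_2$ lies on a
fiber that is an $E$-torsor. Set $x:=(x_1,\dots,x_r)$. The orbit
$Q:=E\cdot\bar x\subset U^r$ is isomorphic to $E$. Let $I$ be its ideal in the
fiber powers $U_N^r$, and let $\hat\cO$ be the limit of their complete local
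rings at $\bar x$.

For a local Artin $R$-algebra $\Lambda$ with residue field $k$, consider the
automorphisms of $(U_\Lambda,L_\Lambda)$ that reduce to the identity over $k$.
By flatness, this functor commutes with the fiber products in Schlessinger's
criterion. Its tangent space $H^0(U,\at)$ is finite dimensional. It is
therefore pro-representable \cite[Thm.2.11]{Sch68}.

Fix a local generator of $\bL$ at $y$. An automorphism multiplies it by a unit.
Let $\cG$ be the closed subfunctor on which this unit has value 1 at $x_1$.
Every automorphism is uniquely the product of a scalar and an element of $\cG$.

The tangent space of $\cG$ injects into $H^0(U,T_U)$. By the choice of $x$, the
map $\psi\mapsto\psi(x)$ is injective on tangent spaces. It is thus a closed
embedding, and we write $\cG=\operatorname{Spf}(\hat\cO/I_\cG)$.

If $\Lambda$ is a $k$-algebra, then our automorphisms extend uniquely to
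$(\bar U_\Lambda,\bar L_\Lambda)$, because $\cO_{\bar U}$ and $\bar L$ are the
push-forwards of their restrictions to $U$. So the closed fiber of $\cG$ is the
completion of $G$ at the identity. By (\ref{structure}.3) it is irreducible of
dimension $\leq1$, and it contains the germ of $Q$. Hence there is an integer
$a$ such that
$$
I^a\hat\cO\subset t\hat\cO+I_\cG.
\eqno{(\ref{formal}.1)}
$$
\end{say}

\begin{say}[Proof of (\ref{orbits})]
Let $C_N\subset U_N^r$ be the scheme-theoretic image of the finite morphism
$$
E_N\to U_N^r,\qquad e\mapsto\alpha_N(e)x.
$$
Its support is $Q$. Since $[p]$ is faithfully flat, (\ref{lift}) shows that
$C_N\subset C_{N+1}$. The group $\bE(R)$ acts on $C_N$ through $\alpha_N$, and
this action is transitive on closed points.

First we bound the thickness of $C_N$. Its complete local ring at $\bar x$
injects into the product of the complete local rings of $E_N$ at the points
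$e\in E(k)$ with $p^Ne=0$. At such a point, $\alpha_N$ reduces to
$\alpha_0(p^Ne)$, which is the identity. So, on the formal neighborhood of $e$,
the map to $U_N^r$ factors through $\cG$. Thus $I_\cG$ vanishes on $C_N$.
By (\ref{formal}.1),
$$
I^a\cO_{C_N}\subset t\cO_{C_N}
$$
holds at $\bar x$, hence everywhere by transitivity. Here $a$ is independent
of $N$.

Now fix $M$. For $N\geq M$ the subschemes $C_N\cap U_M^r$ form an increasing
sequence, and $I^{a(M+1)}$ vanishes on all of them. So their lengths at the
generic point of $Q$ are bounded. By transitivity they have no embedded points.
Therefore the sequence stabilizes; let $C^{(M)}$ be its limit. Then
$C^{(M+1)}\cap U_M^r=C^{(M)}$.

The first projection gives compatible morphisms $C^{(M)}\to\bX_{R_M}$. They are
finite by (\ref{structure}.1). By Grothendieck's algebraization theorems
\cite[5.4.1, 5.4.5]{EGA}, they come from a projective $R$-scheme $\bC$ with a
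finite morphism $h:\bC\to\bX$. The closed fiber of $\bC$ is supported on $Q$,
and $x$ is a section of $\bC$ with $h(x)=y$.

It remains to see that $x$ is not an isolated point of the generic fiber. Let
$\Gamma\subset\bE(R)$ be the group of torsion points of order prime to $p$. For
$\gamma\in\Gamma$, the automorphisms $\alpha_N(p^{-N}\gamma)$ are compatible by
(\ref{lift}) and preserve the $C_N$. So $\Gamma$ acts on $\bC$. The sections
$\gamma x$ have distinct reductions, so the orbit of $x$ is infinite. The
generic fiber has only finitely many isolated points, hence $x$ is not one of
them.

Thus $x$ lies on a component of $\bC$ that is flat over $R$ and whose closed
fiber is supported on $Q$. Since $h^*\bL$ has degree 0 on $Q$, the image of its
generic fiber gives an $L$-trivial curve through $y$. \qed
\end{say}

\section{Base loci}

\begin{prop}\label{base.locus}
In the setting of (\ref{dvr}), let $\phi:Y^0\to Z^0$ be any morphism as in
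(\ref{dvr}.1). Then (\ref{dvr}.2) and (\ref{dvr}.3) hold.
\end{prop}

Proof. Extend $R$ so that $\phi$ is defined over its fraction field. The fibers
of $\phi$ give a map from $Z^0$ to the Hilbert scheme of $\bX/R$. Let $\bZ$ be
the normalization of the closure of the image in the function field of $Z^0$.
We get a flat family $\bF\to\bZ$ with $\bF$ integral, and a birational morphism
$\bF\to\bX$. The fibers of $\bF\to\bZ$ are connected curves. Since $\bL$ is nef
and has degree 0 on them, it has degree 0 on all their components.

Passing to geometric generic fibers over $R$ and normalizing gives
$$
Y\stackrel{\mu}{\longleftarrow}Y'\stackrel{f}{\longrightarrow}Z.
$$
By (\ref{descent}), $\mu^*L\equiv f^*D$ for some $D$. Set $L':=\mu_*f^*D$.
Since $Y$ is smooth, the negativity lemma gives $\mu^*L'=f^*D$. So $L'$ is as
required in (\ref{dvr}.2). Conversely, for any such $L'$, (\ref{descent}) gives
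$\mu^*L'\simq f^*D$ for a suitable $D$. This $D$ is nef, and it is big since
$L^{n-1}\not\equiv0$. Hence $\kappa(L')=n-1$.

For (\ref{dvr}.3), let $y\in Y$ specialize to a point on a fiber $X_b$ of $g$
that is not fat. Pick $z\in f(\mu^{-1}(y))$. It is enough to show that $z$ is
not a stable base point of $D$.

Containing a given curve imposes at least $d+1$ conditions on hypersurfaces of
degree $d$. So a general hypersurface section $H_0\subset X$ of large degree
contains no component of any fiber of $\bF_k\to\bZ_k$. Since $X_b$ has a
1-dimensional component, $H_0\cap X_b$ has an isolated point $x$. Lift $H_0$ to
a hypersurface section $\bH\subset\bX$, and let $\bH'\subset\bF$ be its
preimage. Then $\bH'\to\bZ$ is finite and every component of $\bH'$ is
dominant. As $\bZ$ is normal, this morphism satisfies going-down and is open.

Every fiber of $\bF_k\to\bZ_k$ lies in a single fiber of $g$. Thus the preimage
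of $X_b$ in $\bF$ is the preimage of a closed set $Z_b\subset\bZ_k$. By
Zariski's main theorem it is connected, hence so is $Z_b$. The preimage of $x$
is nonempty, open and closed in the part of $\bH'$ lying over $Z_b$. It
therefore maps onto $Z_b$.

Now $z$ specializes to a point of $Z_b$. By going-down, there is a point
$y'\in f^{-1}(z)$ such that $\mu(y')$ lies on $H:=\bH|_Y$ and specializes
to $x$.

Let $W\subset H$ be a subvariety through $\mu(y')$. Its specialization has a
component through $x$. Since $x$ is isolated in $H_0\cap X_b$, $g$ is
generically finite on this component. Hence $(L^{\dim W}\cdot W)>0$. By
(\ref{known}.6), some $mL'|_H$ has a section $\sigma$ that does not vanish at
$\mu(y')$.

Let $H'$ be an irreducible component of $\mu^{-1}(H)$ through $y'$. It is
finite and surjective over $Z$. For $m$ sufficiently divisible, $\sigma$ pulls
back to a section of $f^*(mD)|_{H'}$. Since $Z$ is normal, the coefficients of
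its minimal polynomial are sections of multiples of $D$. If all of them except
the leading one vanished at $z$, then $\sigma$ would vanish at $y'$. Thus $z$
is not a stable base point. \qed

\begin{lem}\label{descent}
Let $f:Y'\to Z$ be a morphism of normal, projective varieties whose fibers are
connected curves and whose generic fiber is smooth. Let $M$ be a nef,
$\q$-Cartier $\q$-divisor that is numerically trivial on all fibers. Then
$M\equiv f^*D$ for a $\q$-Cartier $\q$-divisor $D$. If $M$ is $\q$-linearly
trivial on the generic fiber, then we can arrange that $M\simq f^*D$.
\end{lem}

Proof. Let $\Gamma\subset Z$ be an irreducible curve. We claim that
$$
r(\Gamma):=(M\cdot C)/\deg(C/\Gamma)
$$
is the same for all irreducible curves $C\subset Y'$ that dominate $\Gamma$.
The components of $f^{-1}(\Gamma)$ that dominate $\Gamma$ are surfaces. On each
of them $M$ is numerically proportional to a fiber, by the Hodge index theorem.
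So the ratio is constant on each component. Since the fibers are connected,
these components are linked by curves that dominate $\Gamma$. This proves the
claim.

A general hypersurface section of large degree is finite over $Z$. Normalizing
it in a normal extension of $k(Z)$ gives $\iota:H\to Y'$ such that
$\pi:=f\circ\iota$ is finite. Set
$$
D:=\tfrac1{\deg\pi}\operatorname{Norm}_\pi(\iota^*M).
$$
Then $\pi^*D$ is the average of the conjugates of $\iota^*M$ under
$\aut(H/Z)$. Hence $(D\cdot\Gamma)=r(\Gamma)$ for every $\Gamma$, and
$N:=M-f^*D$ is numerically trivial.

If $M$ is torsion on the generic fiber, then $N$ is $\q$-linearly equivalent to
a vertical divisor. By Zariski's lemma, over the smooth locus of $Z$ this
divisor is a pull-back $f^*D_1$. There we have
$\deg\pi\cdot D_1\simq\operatorname{Norm}_\pi(\iota^*N)\simq0$. Thus $N\simq0$
outside a subset of codimension $\geq2$, hence on $Y'$. \qed

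\section{An example}

The next example answers Question \ref{q2}. It also shows that the
homeomorphism in (\ref{dvr}.4) cannot be omitted.

\begin{exmp}\label{example}
Let $p$ be odd. Let $E$ be a supersingular elliptic curve, $E_1$ an ordinary
elliptic curve with a point $c$ of order $p$, and $W$ a K3 surface with a fixed
point free involution $\iota$. Set
$$
P:=\bigl\{(x_i)_{i\in{\mathbb Z}/p}\in E^p:\ \textstyle\sum x_i=0\bigr\}.
$$
The dihedral group of order $2p$ acts freely on $P\times E_1\times W$ by
$$
\sigma\bigl((x_i),z,w\bigr)=\bigl((x_{i+1}),z+c,w\bigr),\qquad
\tau\bigl((x_i),z,w\bigr)=\bigl((x_{-i}),-z,\iota w\bigr).
$$
The quotient $B$ is a Calabi--Yau manifold. The diagonal copy of
$\alpha_p\subset E$ lies in $P$, and translation by it descends to a free
action on $B$.

\medskip
{\it Claim} \ref{example}.1. $H^1(B,\cO_B)=H^2(B,\cO_B)=0$.
\medskip

Proof. Set $B_1:=(P\times E_1)/\sigma$. Since $H^1(W,\cO_W)=0$ and $\iota$ acts
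by $-1$ on $H^2(W,\cO_W)$, we have $H^i(B,\cO_B)=H^i(B_1,\cO_{B_1})^\tau$ for
$i\leq2$. Let $V\subset k^p$ be the subspace of vectors with sum 0; it is dual
to $H^1(P,\cO_P)$. For the projection $\pi:B_1\to E_1/\sigma$, descent and
Serre duality give
$$
H^0(R^j\pi_*\cO)=(\wedge^jV^*)^\sigma,\qquad
H^1(R^j\pi_*\cO)^*=(\wedge^jV)^\sigma\otimes H^0(\omega_{E_1}).
$$
For $j=0,1$ the space $(\wedge^jV)^\sigma$ is a line fixed by $\tau$, while
$\tau$ acts by $-1$ on $H^0(\omega_{E_1})$. So these $H^1$ terms have no
$\tau$-invariants.

The $\sigma$-translates of $v:=e_1-e_{-1}$ span $V$, and $\tau v=-v$. So a
linear form invariant under $\sigma$ and $\tau$ is zero. For an invariant
alternating form $\beta$ we get
$$
\beta(v,\sigma^iv)=\beta(\tau v,\tau\sigma^iv)=\beta(v,\sigma^{-i}v)
=-\beta(v,\sigma^iv),
$$
so $\beta=0$. The Leray spectral sequence now gives the claim. \qed
\medskip

The affine line acts on $\alpha_p\subset{\mathbb G}_a$ by scaling. Set
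$$
\bX:=(B\times E\times{\mathbb A}^1)/\alpha_p,\qquad
a\cdot(b,e,t)=\bigl((ta)\cdot b,\,e+a,\,t\bigr).
$$
This is a smooth, projective family over ${\mathbb A}^1$, with morphisms to
$B/\alpha_p$ and to $E':=E/\alpha_p$. Its fiber over $0$ is $X=B\times E'$, a
Calabi--Yau manifold with $H^2(X,\cO_X)=0$. Let $g:X\to B$ be the projection.

Assume that $g$ extends to a morphism onto a flat deformation of $B$ over a
discrete valuation ring dominating $\cO_{{\mathbb A}^1,0}$. The extension is
smooth. Its fibers have degree 1 over $E'$ and are contracted by the map to
$B/\alpha_p$, since this holds for $t=0$. However, for $t\neq0$ the fibers of
$X_t\to B/\alpha_p$ are copies of $E$, which have degree $p$ over $E'$. This is
a contradiction.

Thus every $X_t$ is elliptic, but the limit of the fibrations
$X_t\to B/\alpha_p$ is the composite $X\to B\to B/\alpha_p$.
\end{exmp}

\section{The remaining case}

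A complete answer to Question \ref{q1} would be the following.

\begin{conj}
In Theorem \ref{main}, every $X_s$ near $X$ is elliptic, even if $g$ has fat
fibers.
\end{conj}

By (\ref{dvr}), the nearby generic fibers carry a nef divisor $L'$ with
$\kappa(L')=n-1$, whose stable base locus specializes into the fat fibers. The
conjecture would therefore follow from (\ref{known}.5) in all dimensions and
characteristics, which is not proved here. No further deformation theory would
be needed.

\end{document}
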